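# Optimal skyline counting from scratch

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brodal and Larsen proved that the skyline inside a query rectangle can be counted in $O(\lg n/\lg\lg n)$ time with linear space, and that this time is optimal for space $n\lg^{O(1)}n$. We give short, elementary proofs of both statements, including the full time–space tradeoff of the lower bound. The data structure rests on two identities for the height of a stack and imports no succinct data structure. The lower bound rests on an observation about lexicographic order and one counting argument. It imports no earlier lower bound.

## 1. Introduction

A point $(x,y)$ *dominates* $(x',y')$ if $x\ge x'$ and $y\ge y'$. The *skyline* of a set consists of its points that are dominated by no other point of the set. We want to store a set $P$ of $n$ points so that, given an axis-parallel rectangle $R$, we can return the size of the skyline of $P\cap R$.

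Write $[n]=\{0,\dots,n-1\}$ and $(a,b]=\{a+1,\dots,b\}$, and assume $n\ge4$.

**Theorem (Brodal and Larsen [1]).**

**(A)** *On a unit-cost RAM with logarithmic word size, $n$ points with integer coordinates can be stored in $O(n)$ words so that skyline counting queries take $O(\lg n/\lg\lg n)$ time.*

**(B)** *Consider a deterministic cell-probe structure for this problem with $S\ge n$ cells of $w=\Omega(\lg n)$ bits. Its worst-case number of probes is*
$$t=\Omega\left(\frac{\lg n}{\lg(Sw/n)}\right),$$
*even if $P\subseteq[n]^2$ and all queries are quadrants $(-\infty,x]\times(-\infty,y]$.*

For $S=n\lg^{O(1)}n$ and $w=\lg^{O(1)}n$, the bound in (B) matches (A).

### Previous work

The earlier structures had the following bounds.

| Space in words | Query time | Source |
|---|---|---|
| $O(n\lg^2n/\lg\lg n)$ | $O(\lg^{3/2}n/\lg\lg n)$ | Das et al. [2] |
| $O(n\lg n)$ | $O(\lg n)$ | Kalavagattu et al. [3] |
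| $O(n\lg^3n/\lg\lg n)$ | $O(\lg n/\lg\lg n)$ | Das, Gupta and Srinathan [4] |

More recently, Kushwaha and Nekrich [5] studied three-sided queries. They obtain $O(\lg\lg n)$ time in linear space for top-open queries, and show that bottom-open queries are as hard as general ones. For the theorem above, I know of no proof simpler than the original, so I compare with [1].

### What is new

The bounds are those of [1]. The contribution is the proof.

**Upper bound.** The main task is to count, in constant time, the skyline in a range of children of a node of a high-degree range tree. Brodal and Larsen split this into five subqueries around four auxiliary points, with separate cases when those points do not exist. They import three succinct structures: rank/select dictionaries, prefix sums, and range-maximum encodings.

Here two identities (Lemmas 1 and 2) replace that decomposition. The first combines the counts of *overlapping* intervals, so we never locate a rightmost point. We need only packed arrays and one lookup table.

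I keep from [1] the high-degree decomposition, the right-to-left query order, block signatures, and the idea of storing heights by counting pops. The layout of the levels is the wavelet matrix [6], and the power-of-two windows are the usual sparse table [7].

**Lower bound.** The original proof passes from lopsided set disjointness through two blocked variants to butterfly reachability [8]. It then passes to rectangles and to their perturbed corners, which need a case analysis [1].

We describe essentially the same point set as a set of pairs of strings, which makes its skylines evident (Lemma 5). A direct count then replaces the communication problems. It also shows that the parity of the answer is already hard.

The ingredients of this count are known:

- disjoint paths in the butterfly, from Pătraşcu [8];
- the subset count for set disjointness, from Miltersen et al. [9];
- naming all cells probed by a batch of queries at once, from Wang and Yin [10];
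- the rank of the queries resolved by a set of cells [11, 12];
- parities along butterfly paths [13].

The only outside result we use is predecessor search, and only when the coordinates are not already in $[n]$. The proof in [1] needs it for the same purpose.

## 2. The data structure

### 2.1 Skylines are stacks

Sort the points by $y$, breaking ties by $x$. For $p=1,\dots,n$, let $X[p]\in[n]$ be the number of points whose $x$-coordinate is smaller than that of the $p$-th point. Then point $p$ is dominated by another point $p'$ exactly when $p'>p$ and $X[p']\ge X[p]$.

Four predecessor searches turn a query rectangle into an interval $V$ of values and an interval $(a,b]$ of positions. For coordinates in $[n]$, these searches are array lookups. For arbitrary word-sized coordinates, use fusion trees [14], which take $O(n)$ words and $O(\lg n/\lg\lg n)$ time per search.

We must therefore compute $g_V(a,b)$, the number of positions $p\in(a,b]$ such that $X[p]\in V$ and no $p'\in(p,b]$ has both $X[p']\in V$ and $X[p']\ge X[p]$.

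Define the *$V$-stack* by scanning $p=1,\dots,n$. If $X[p]\notin V$, step $p$ does nothing. Otherwise it pops all entries of value at most $X[p]$ and then pushes $p$. Values decrease from the bottom of the stack to the top, and $g_V(a,b)$ is the number of positions greater than $a$ on the stack after step $b$. Put
$$h_V(t)=g_V(0,t),\qquad \mu_V(a,b)=h_V(b)-g_V(a,b).\tag{1}$$
Thus $h_V(t)$ is the height after step $t$. The number $\mu_V(a,b)$ counts the entries that are present after step $a$ and survive through step $b$.

### 2.2 Two identities

**Lemma 1.** *If $(a,b]$ is a union of nonempty, possibly overlapping intervals $(a_r,b_r]$, then*
$$\mu_V(a,b)=\min_r\mu_V(a_r,b_r).$$

*Proof.* Let $m(p)$ be the height in step $p$ after any pops and before any push. The $\ell$-th entry from the bottom after step $a$ exists and survives through step $b$ exactly when $m(p)\ge\ell$ for all $p\in(a,b]$. Hence $\mu_V(a,b)=\min_{p\in(a,b]}m(p)$. The same formula holds for each $(a_r,b_r]$. ∎

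Now let $X$ be any sequence of $n$ values, each written with $k$ digits in some base $\Delta$. The *color* of a value, or of a position holding it, is its leading digit. As a subscript, a color $c$ or an interval $I$ of colors stands for all values of those colors. The stack of an empty interval is empty.

**Lemma 2.** *Let $I=[i,j]$ be an interval of colors and let $s\le t$. Let $c$ be the largest color of $I$ that occurs in $(s,t]$, or $c=i$ if none occurs. Then*
$$\mu_I(s,t)=\max\bigl\{\,h_{[c+1,j]}(s),\;\;h_{[c,j]}(s)-h_c(s)+\mu_c(s,t)\,\bigr\}.$$

*Proof.* A smaller color never pops a larger one. So after step $s$, the $I$-stack has three parts, from bottom to top.

1. There are $h_{[c+1,j]}(s)$ entries of color greater than $c$. All of them survive through step $t$.
2. There are $h_{[c,j]}(s)-h_{[c+1,j]}(s)$ entries of color $c$. They are the entries of the $c$-stack that come after all occurrences so far of the colors in $[c+1,j]$. Hence they form a top segment of the $c$-stack.
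3. The remaining entries have color less than $c$. If there are any, then $c>i$, so $c$ occurs in $(s,t]$ and pops them all.

During $(s,t]$, an entry of the second part is popped from the $I$-stack exactly when it is popped from the $c$-stack. The $c$-stack loses its top $h_c(s)-\mu_c(s,t)$ old entries. The second part therefore loses that many entries, or all of its entries if it has fewer. ∎

### 2.3 One level

Let $\Delta\ge2$ be the least power of two with $\Delta^6\ge\lg n$. Put
$$B=\Delta^3,\qquad L=\Delta^6=\Theta(\lg n).$$
We use one standard packing trick.

**Lemma 3.** *A nondecreasing sequence of $m$ integers in $\{0,\dots,n\}$ can be stored in $O(m\lg L+n/L)$ bits with constant-time access.*

*Proof.* Cut the sequence into groups of $L$ entries. For each group, store its first value, a flag and a pointer. This takes $O(m+L)$ bits in all, and $L=O(n/L)$.

If the values of a group differ by less than $L^3$, store their offsets from the first value in $3\lg L$ bits each. Otherwise store the group verbatim in $O(L^2)$ bits. By monotonicity, at most $n/L^3$ groups are stored verbatim. ∎

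Let $\operatorname{rank}_I(t)$ be the number of positions in $(0,t]$ with color in $I$. Let $\operatorname{last}_I(t)$ be the last of them, or $0$ if there is none. Let $\operatorname{select}_c(r)$ be the $r$-th position of color $c$, with $\operatorname{select}_c(0)=0$.

**Lemma 4.** *With $O(n\lg L)$ bits, we can evaluate $\operatorname{rank}_I$, $\operatorname{last}_I$, $\operatorname{select}_c$ and $g_I$ in constant time, for every color $c$ and every interval $I$ of colors.*

*Proof.* Cut the positions into *blocks* of length $B$. A *window* is an interval $(s,s+\ell]\subseteq(0,n]$ whose length $\ell\ge B$ is a power of two and which is either

- *short*: $\ell\le L^3$ and $B$ divides $s$; or
- *long*: $\ell>L^3$ and $L^3$ divides $s$.

There are at most $\Delta^2$ intervals $I$. We store four things.

**(a)** For each block, store its *signature*: the colors of its entries and the ranks of their values within the block. A signature has $O(B\lg B)=o(\lg n)$ bits, so all signatures take $O(n\lg L)$ bits. One table with $n^{o(1)}$ entries is indexed by a signature, a subinterval of the block, and $I$. It returns $g_I$ for that subinterval, the number of its positions with color in $I$, and the offset of the last such position, if any.

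**(b)** For each color $c$, store the sequences $\operatorname{select}_c(r)$ and $r-h_c(\operatorname{select}_c(r))$ by Lemma 3. The second is nondecreasing because it counts pops. The total is $O(n\lg L+\Delta n/L)=O(n\lg L)$ bits.

**(c)** For each $I$, store $\operatorname{rank}_I(s)$, $\operatorname{last}_I(s)$ and $s-h_I(s)$ at the multiples $s$ of $B$, again by Lemma 3. The third sequence is nondecreasing because a step pushes at most one entry. The total is $O\bigl(\Delta^2((n/B)\lg L+n/L)\bigr)=O(n)$ bits.

**(d)** For each $I$ and each window, store the value of $g_I$ on the window. There are $O((n/B)\lg L)$ short windows, whose values need $O(\lg L)$ bits. There are $O(n/L^2)$ long windows, whose values need $O(L)$ bits. The total is $O\bigl(\Delta^2((n/B)\lg^2L+n/L)\bigr)=O(n)$ bits.

*Rank, last and select.* Given $t$, let $s=B\lfloor t/B\rfloor$. We get $\operatorname{rank}_I(t)$ and $\operatorname{last}_I(t)$ from (c) at $s$ and from (a) on $(s,t]$. We read $\operatorname{select}_c$ from (b).

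*Heights.* For a single color, (b) gives $h_c(t)=h_c(\operatorname{select}_c(\operatorname{rank}_c(t)))$. With (a), this gives $\mu_c(s,t)=h_c(t)-g_c(s,t)$. For an interval $I$, let the table in (a) also return the color $c$ of Lemma 2. That lemma and (c) give $\mu_I(s,t)$. Hence we obtain $h_I(t)=\mu_I(s,t)+g_I(s,t)$ for every $t$. By (1), we can now convert between $g_I$ and $\mu_I$ on any interval in constant time.

*Counts.* If $a=b$, then $g_I(a,b)=0$. Otherwise cut $(a,b]$ at the first and last multiples of $B$ in $[a,b]$, and at the first and last multiples of $L^3$ in $[a,b]$, where these exist. This gives at most five nonempty pieces. Each piece

- lies within one block, or
- has length at most $L^3$ and endpoints divisible by $B$, or
- has endpoints divisible by $L^3$.

A piece of the last two kinds is the union of two windows: its prefix and its suffix of the largest power-of-two length that fits. So $(a,b]$ is a union of $O(1)$ intervals on which (a) or (d) gives $g_I$. Convert these values to $\mu_I$, take their minimum by Lemma 1, and convert back. ∎

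### 2.4 Proof of (A)

Let $D=\lceil\log_\Delta n\rceil=O(\lg n/\lg\lg n)$, and let $X_D=X$, written with $D$ digits. Obtain $X_{k-1}$ from $X_k$ by sorting stably by color and then deleting every leading digit.

For each of $X_D,\dots,X_1$, store the structure of Lemma 4. Also store, for each color $c$, the number $o_c$ of positions of color less than $c$. The total is $O(Dn\lg L)=O(n\lg n)$ bits, which is $O(n)$ words.

The entries of color $c$ in positions $(a,b]$ of $X_k$ appear in $X_{k-1}$, in the same order, at positions
$$(\,o_c+\operatorname{rank}_c(a),\;o_c+\operatorname{rank}_c(b)\,].$$
Deleting their common leading digit preserves all comparisons between them.

The following procedure takes an interval $V\subseteq[\Delta^k]$ and returns two numbers. The first is $g_V(a,b)$ for $X_k$. The second is the last position in $(a,b]$ with value in $V$, or $a$ if there is none.

```
Count(k, V, a, b):
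  split V into at most three pieces: an interval of whole colors,
      and at most two proper parts of single colors
  total := 0
  for each piece W, from high values to low:
      if W is an interval I of whole colors:
          total := total + g_I(a, b)
          a := max(a, last_I(b))
      else, with W inside color c:
          (m, p) := Count(k-1, W without its leading digit,
                          o_c + rank_c(a), o_c + rank_c(b))
          total := total + m
          a := max(a, select_c(p - o_c))
  return (total, a)
```

*Correctness.* When a piece is reached, $a$ is the last position in the query that belongs to a higher piece, or the original $a$ if there is none. A point of the current piece is thus undominated by the higher pieces exactly when its position exceeds $a$. Lower pieces cannot dominate it. So the piece contributes $g_W(a,b)$, which is what we add, by induction on $k$. If a recursive call finds no point, the update leaves $a$ unchanged, because $\operatorname{select}_c(\operatorname{rank}_c(a))\le a$. For $k=1$, every color is a single value, so there is no recursion.

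*Time.* A call that recurses twice passes on a prefix and a suffix of $[\Delta^{k-1}]$. A call on a prefix or suffix recurses at most once, again on a prefix or suffix. So there are at most two calls per level, each doing constant work. Hence `Count`$(D,V,a,b)$ takes $O(D)$ time. ∎

**Construction time.** The levels can be built in $O(n\lg n)$ time, as in [1]. On each level, (a) requires sorting the blocks, and (b) requires one scan. Each entry of (c) follows in constant time from the previous block boundary, using the table and Lemma 2. Each entry of (d) comes from the table or, by Lemma 1, from the two halves of its window. This is $O(n\lg L)$ time per level.

## 3. The lower bound

In the cell-probe model, the input is stored in $S$ cells of $w$ bits. A query adaptively reads at most $t$ cells. Each address it reads, and its answer, depend only on the query and on the contents already read.

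Enlarging the cells by a constant factor, we may assume $w\ge\lg n$. We will use only the parity of the answers. Since this parity depends on the input, $t\ge1$.

### 3.1 The point set

Fix integers $q\ge2$ and $d\ge1$. Order the strings over $[q]$ lexicographically, with each string preceding its extensions. Let
$$E=\{(u,v): u,v\text{ are nonempty strings and }|u|+|v|=d+1\},\qquad N=|E|=dq^{d+1}.$$
Regard $E$ as a planar point set whose coordinates are strings. For $x,y\in[q]^d$, let $\operatorname{path}(x,y)$ consist of the $d$ pairs $(u,v)\in E$ in which $u$ is a prefix of $x$ and $v$ is a prefix of $y$.

**Lemma 5.** *The skyline of the quadrant $\{(u,v)\in E:u\le x,\ v\le y\}$ is $\operatorname{path}(x,y)$.*

*Proof.* The pairs of $\operatorname{path}(x,y)$ lie in the quadrant. They are pairwise incomparable, since lengthening $u$ shortens $v$. Every $(u,v)$ in the quadrant is dominated by one of them, namely the pair of prefixes of $x$ and $y$ of lengths $|u|$ and $|v|$. ∎

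We now pass to integer coordinates. For $f=(u,v)\in E$, let $i_f\in[N]$ be its rank by $u$, with ties broken by $v$. Let $j_f\in[N]$ be its rank by $v$, with ties broken by $u$. This preserves dominance and maps quadrants to quadrants.

For $z\in\{0,1\}^E$, let $P_z$ contain the point $(2i_f,2j_f+1)$ for every $f$, and also the point $(2i_f+1,2j_f)$ if $z_f=1$. Two points from the same element of $E$ are incomparable. Points from different elements compare as those elements do. By Lemma 5, each pair $(x,y)$ therefore specifies a quadrant query with corner in $[2N]^2$, independent of $z$, whose answer is
$$d+\sum_{f\in\operatorname{path}(x,y)}z_f.\tag{2}$$

If $n\ge3N$, pad $P_z$ to exactly $n$ points as follows. Give the at most $N$ unused columns in $[2N]$ distinct rows in $[n]\setminus[2N]$. Then match the remaining columns of $[n]$ with the remaining rows. No new point lies in $[2N]^2$, so (2) is unchanged. The resulting set has one point in every row and every column.

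### 3.2 Routings

Put $M=q^d$. View $E$ as the edge set of a butterfly graph. Its nodes are the pairs of possibly empty strings of total length $d$. For letters $\alpha,\beta$, the element $(u\alpha,v\beta)$ is an edge from $(u\alpha,v)$ to $(u,v\beta)$. The unique path from the source $(x,\text{empty})$ to the sink $(\text{empty},y)$ has edge set $\operatorname{path}(x,y)$.

There are $dM/q$ pairs $(u,v)$ with $|u|+|v|=d-1$. For each of them, the edges $(u\alpha,v\beta)$ form a complete bipartite graph $K_{q,q}$. Choose a perfect matching in each of these graphs, and call the union a *routing*.

In a routing, every non-sink has one outgoing edge and every non-source has one incoming edge. So a routing is a set of $dM$ edges that forms $M$ source–sink paths, and these paths correspond to $M$ queries. The number of routings is
$$(q!)^{dM/q}\ge(q/e)^{dM}.\tag{3}$$

### 3.3 Proof of (B)

We show that, if $t$ is small, a few cells serve many routings and so reveal more bits of $z$ than they can hold.

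Let $\sigma=Sw/n\ge w$ and $q=\lceil25\sigma^4\rceil$. Let $d\ge0$ be the largest integer with $3dq^{d+1}\le n$. Then
$$n<3(d+1)q^{d+2}\le q^{2d+3}.\tag{4}$$
It suffices to prove $t>d/6$. Together with $t\ge1$ and (4), this gives $\lg n<15t\lg q=O(t\lg\sigma)$.

Suppose instead that $1\le t\le d/6$, and consider the inputs $P_z$. Since $q^{d+1}\le n\le2^w$, we have $d+1\le w$ and $\lg q\le w$. Also $Mt\le n\le S$.

By (4), $S=\sigma n/w<3\sigma q^2M$, so $eS/M\le q^3$. Using $\binom ab\le(ea/b)^b$, the number of sets of $Mt$ cells is
$$\binom S{Mt}\le q^{3Mt}\le q^{dM/2}.\tag{5}$$

**Step 1: some $Mt$ cells resolve many independent queries.** Fix $z$. A set $C$ of cells *resolves* the query $(x,y)$ if, on input $P_z$, that query reads only cells of $C$.

The $M$ queries of any routing are all resolved by some set of $Mt$ cells. By (3) and (5), a single set $C_z$ of $Mt$ cells does this for at least $(\sqrt q/e)^{dM}$ routings.

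Let $F\subseteq E$ be the union of the paths of all queries resolved by $C_z$. Each of those routings is a $dM$-element subset of $F$. Hence
$$\left(\frac{\sqrt q}{e}\right)^{dM}\le\binom{|F|}{dM}\le\left(\frac{e|F|}{dM}\right)^{dM},
\qquad\text{so}\qquad \frac{|F|}{d}\ge r:=\frac{M\sqrt q}{e^2}.$$

Consider the incidence vectors in $\mathbb F_2^E$ of the paths of the resolved queries. Choose a basis of their span from among them. The supports of the basis vectors cover $F$, and each has size $d$. So these vectors have rank at least $|F|/d\ge r$.

**Step 2: these cells hold too few bits.** The *record* of $z$ is the set $C_z$ together with the contents of its cells. By (5) and $\lg q\le w$, the number of possible records is at most
$$q^{3Mt}\,2^{wMt}\le2^{4wMt}.$$

A record determines the resolved queries and their answers: simulate each query, and abandon it if it reads outside the set. By (2) and Step 1, all inputs with a given record satisfy one linear system over $\mathbb F_2$ of rank at least $r$. So at most $2^{N-r}$ inputs share a record.

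All $2^N$ inputs have a record, so $r\le4wMt$. Since $t\le d/6\le w/6$, this gives
$$\sqrt q\le4e^2wt\le\tfrac23e^2w^2<5w^2\le5\sigma^2\le\sqrt q,$$
a contradiction. ∎
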